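\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Local complementation distances between graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local complementation replaces the subgraph induced by the neighbors of a vertex with its complement.
Bouchet showed that one can decide in polynomial time whether two graphs are related by a sequence of such operations.
We determine the complexity of finding a shortest sequence.

We prove that, up to a factor $3/2$ and a linear change of the size, this problem is exactly as hard to approximate as the nearest codeword problem for binary linear codes.
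For sequences of pivots the equivalence holds without the factor $3/2$.
Both distances are therefore NP-hard to approximate within $n^{c/\log\log n}$ for some $c>0$, W[1]-hard to compute, and approximable within $O(n/\log n)$.

We also give an exact formula for the flip distance between two Eulerian vectors of an isotropic system.
It implies that the local complementation distance is NP-hard for planar subcubic graphs, and that so is the distance between two Euler tours of a $4$-regular multigraph under Kotzig's transformations.
\end{abstract}

\section{Introduction}

The \emph{local complementation} of a graph at a vertex $v$ exchanges edges and non-edges among the neighbors of $v$.
This operation goes back to Kotzig~\cite{Kot68}, who showed that any two Euler tours of a $4$-regular graph are related by reversals of closed subtrails.
On the circle graph associated with a tour, such a reversal acts as a local complementation.
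Bouchet~\cite{Bou87,Bou88} extended this picture to all graphs with his theory of isotropic systems.
Local complementations and the closely related \emph{pivots} underlie the theory of vertex-minors and rank-width~\cite{Oum05}.
They also describe the action of single-qubit Clifford operations on quantum graph states~\cite{VDD04}.

Two graphs on the same vertex set are \emph{locally equivalent} if they are related by a sequence of local complementations.
The complexity of most basic questions about this relation is known.
Local equivalence can be decided in polynomial time~\cite{Bou91}.
Evaluating a given sequence is P-complete~\cite{Con25}, counting the graphs in an equivalence class is \#P-complete~\cite{DHW19}, and reachability becomes NP-complete if vertices may also be deleted~\cite{DHW18}.
The lengths of the sequences have been studied too.
Fon-Der-Flaass~\cite{Fon88} gave a bound linear in the number $n$ of vertices, and a sequence of length at most $3n/2$ can be found efficiently; see~\cite{Cla25}.
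Adcock, Morley-Short, Dahlberg, and Silverstone~\cite{AMDS20} tabulated distances between small graph states.
To the best of our knowledge, the complexity of finding a \emph{shortest} sequence has remained open, both for local complementations and for pivots.

We settle this question and identify two separate sources of hardness.
The first is that the target graph can be represented in exponentially many ways, and selecting a close representative is a decoding problem.
The second persists when the representative is unique: a shortest sequence may have to use vertices that are already in their final state, and selecting them is a covering problem.

Section~\ref{sec:results} states the problems and results, and Section~\ref{sec:prelim} collects the facts on isotropic systems that we need.
In Section~\ref{sec:formula} we prove a distance formula.
The two sources of hardness are treated in Sections~\ref{sec:codes} and~\ref{sec:hurdles}.

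\section{Problems and main results}
\label{sec:results}

\paragraph{Local complementation distance and pivot distance.}

Graphs are simple and have a labeled vertex set $V$ of size $n$.
We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $G*v$ for the result of a local complementation at $v$.
The \emph{pivot} on an edge $uv$ turns $G$ into $G*u*v*u$.
Equivalently (see~\cite{Oum05}), it toggles every pair of vertices that lie in two different sets among
\[
N(u)\setminus N[v],\qquad N(v)\setminus N[u],\qquad N(u)\cap N(v),
\]
and then exchanges the names of $u$ and $v$.
The \emph{local complementation distance} between $G$ and $H$ is the least number of local complementations that turn $G$ into $H$.
The \emph{pivot distance} is defined in the same way.

\begin{problem}
\label{pb:lc}
Given graphs $G,H$ on $V$ and an integer $k$, decide whether their local complementation distance is at most $k$.
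\end{problem}

\begin{problem}
\label{pb:pivot}
Given graphs $G,H$ on $V$ and an integer $k$, decide whether their pivot distance is at most $k$.
\end{problem}

We will use the known algorithm for reachability.

\begin{theorem}[\cite{Bou91}; see also~\cite{Cla25}]
\label{thm:bouchet}
One can decide in polynomial time whether $G$ and $H$ are locally equivalent and, if so, find a sequence of local complementations turning $G$ into $H$.
\end{theorem}

\paragraph{From distances to nearest codewords.}

The \emph{weight} of a binary vector is its number of nonzero entries.
We use the nearest codeword problem in the following form.

\begin{problem}
\label{pb:ncp}
Given a solvable system of linear equations over $\F$ in $m$ variables, find a solution of minimum weight.
\end{problem}

Our first two results are reductions in both directions.

\begin{theorem}
\label{thm:hard}
Given an instance of Problem~\ref{pb:ncp} with $m$ variables and optimum $\omega$, one can construct in polynomial time
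\begin{itemize}
\item[(i)] a bipartite graph $G$ and a graph $H$ at local complementation distance $3\omega$;
\item[(ii)] graphs $G$ and $H$ at pivot distance $2\omega$.
\end{itemize}
These graphs have at most $10m+3$ vertices.
\end{theorem}

\begin{theorem}
\label{thm:approx}
Let $\rho\ge1$ be a nondecreasing function, and suppose that Problem~\ref{pb:ncp} has a polynomial-time $\rho(m)$-approximation algorithm.
Then a shortest sequence of local complementations can be approximated within $\frac32\rho(n)$, and a shortest sequence of pivots within $\rho(n)$, in polynomial time.
\end{theorem}

Problem~\ref{pb:ncp} is NP-hard~\cite{BMT78}, and W[1]-hard when parameterized by the weight~\cite{DFVW99}.
It is NP-hard to approximate within any constant~\cite{ABSS97}, and even within $m^{c/\log\log m}$ for some $c>0$~\cite{DKRS03}.
It has a deterministic $O(m/\log m)$-approximation algorithm~\cite{APY09}.
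Since finite distances are at most $3n/2$ (see Lemma~\ref{lem:pivot} and Corollary~\ref{cor:three-halves}), we obtain:

\begin{corollary}
Problems~\ref{pb:lc} and~\ref{pb:pivot} are NP-complete, and W[1]-hard with parameter $k$.
\end{corollary}

\begin{corollary}
Both distances are NP-hard to approximate within $n^{c/\log\log n}$ for some $c>0$.
Both can be approximated within $O(n/\log n)$ in polynomial time.
\end{corollary}

\paragraph{From graphs to Eulerian vectors.}

The following notions are due to Bouchet~\cite{Bou87,Bou88}.
Equip $K=\F^2$ with the bilinear form for which $\ip pq=1$ exactly when $p$ and $q$ are distinct and nonzero.
On $K^V$ put $\ip xy=\sum_v\ip{x_v}{y_v}$.
The \emph{isotropic system} of a graph $G$ with adjacency matrix $A$ is the subspace
\[
L=\bigl\{\bigl((y_v,(Ay)_v)\bigr)_{v\in V}\;:\;y\in\F^V\bigr\}\subseteq K^V .
\]
It has dimension $n$, and $L=L^\perp$ because $A$ is symmetric.

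A vector $B\in(K\setminus\{0\})^V$ is \emph{Eulerian} if the map $x\mapsto(\ip{x_v}{B_v})_{v\in V}$ from $L$ to $\F^V$ is bijective.
The preimage $x^u$ of the $u$th unit vector is the \emph{fundamental vector} of $u$.
The \emph{fundamental graph} $G_B$ joins distinct vertices $u,v$ if $x^u_v\ne0$.
The vector $B^0$ with all entries $(0,1)$ is Eulerian, and $G_{B^0}=G$.

For every Eulerian vector $B$ and every vertex $u$, exactly one other Eulerian vector differs from $B$ only at $u$ (Lemma~\ref{lem:flip}).
Passing to it is called a \emph{flip} at $u$, and it turns $G_B$ into $G_B*u$.
Hence the local complementation distance between $G$ and $H$ is the smallest flip distance from $B^0$ to an Eulerian vector $C$ with $G_C=H$.

\paragraph{Flip distance between Eulerian vectors.}

For Eulerian vectors $B$ and $C$, let
\[
X=X(B,C)=\{v\in V:B_v\ne C_v\}.
\]
A vertex $v\in X$ is \emph{black} if the flip at $v$ changes $B_v$ into $C_v$, and \emph{white} otherwise.
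A \emph{hurdle} is a connected component of $G_B[X]$ without black vertices.
For $S\subseteq V\setminus X$, let $h(S)$ be the number of hurdles that have no neighbor in $S$.

\begin{theorem}
\label{thm:formula}
The flip distance between $B$ and $C$ equals
\[
|X|+\min_{S\subseteq V\setminus X}\bigl(2|S|+h(S)\bigr).
\]
\end{theorem}

We borrow the word hurdle from Hannenhalli and Pevzner~\cite{HP99}.
The case without hurdles is their theorem on oriented components, which is known to hold for all graphs~\cite{Ber05,CD16}.
The minimum in Theorem~\ref{thm:formula} is the second source of hardness.

\begin{theorem}
\label{thm:planar}
Problem~\ref{pb:lc} is NP-complete even if $G$ is planar and subcubic and only one Eulerian vector has fundamental graph $H$.
\end{theorem}

\paragraph{Flip distance between Euler tours.}

An Euler tour of a connected $4$-regular multigraph selects at each vertex one of three \emph{transitions}, that is, pairings of the four half-edges.
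We identify tours that have the same transitions.
A tour splits at a vertex $v$ into two closed trails, and the \emph{Kotzig transformation} at $v$ reverses one of them.

\begin{problem}
\label{pb:kotzig}
Given two Euler tours of a $4$-regular multigraph and an integer $k$, decide whether at most $k$ Kotzig transformations turn the first into the second.
\end{problem}

\begin{theorem}
\label{thm:kotzig}
Problem~\ref{pb:kotzig} is NP-complete.
\end{theorem}

This contrasts with sorting signed permutations by reversals, which takes polynomial time~\cite{HP99}.
Tong et al.~\cite{Ton23} proved NP-hardness for a related problem on signed sequences, in which a segment can be reversed only if its ends are oppositely signed copies of the same letter.
Kotzig transformations have no such restriction.

\section{Preliminaries}
\label{sec:prelim}

The facts in this section belong to the standard theory of isotropic systems~\cite{Bou88,Bou91}.
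We include short proofs in our notation.

\paragraph{Fundamental vectors and flips.}

Let $B$ be Eulerian and put $F_u=x^u_u$.
By definition, $F_u\notin\{0,B_u\}$, and $x^u_v\in\{0,B_v\}$ for $v\ne u$.
Thus $x^u$ has the entry $F_u$ at $u$, the entry $B_v$ at each neighbor $v$ of $u$, and zeros elsewhere.
The equation $\ip{x^u}{x^v}=0$ says that adjacency in $G_B$ is symmetric.
For $B=B^0$ we have $F_u=(1,0)$ for all $u$.

\begin{lemma}
\label{lem:flip}
The only other Eulerian vector that differs from $B$ just at $u$ has the entry $B_u+F_u$ there.
Its fundamental graph is $G_B*u$.
The flip replaces $F_v$ by $F_v+B_v$ for $v\in N(u)$ and leaves all other $F_v$ unchanged.
\end{lemma}

\begin{proof}
The functionals $x\mapsto\ip{x_v}{B_v}$ with $v\ne u$ have common kernel $\{0,x^u\}$ on $L$.
Hence a nonzero entry $p$ at $u$ gives an Eulerian vector if and only if $\ip{F_u}{p}=1$, that is, $p\in\{B_u,B_u+F_u\}$.
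For $p=B_u+F_u$, the new fundamental vectors are $x^v+x^u$ for $v\in N(u)$ and $x^v$ for all other $v$.
The remaining claims are read off from them.
\end{proof}

Fix an Eulerian target $C$.
A vertex $v\in X$ is white exactly when $C_v=F_v$.
By Lemma~\ref{lem:flip}, a flip at $u$ switches the colors of the neighbors of $u$ in $X$, and of no other vertex distinct from $u$.
The vertex $u$ itself leaves $X$ if it was black, stays white if it was white, and enters $X$ as a black vertex if it was outside $X$.

\begin{lemma}
\label{lem:isolated}
Every hurdle has at least two vertices.
\end{lemma}

\begin{proof}
If $v$ is white and has no neighbor in $X$, then $x^v_w\in\{0,C_w\}$ for all $w$.
Since $x^v\ne0$, this contradicts that $C$ is Eulerian.
\end{proof}

\begin{lemma}
\label{lem:parity}
Let $G=G_B$ and $H=G_C$.
Let $u\ne v$ be vertices that are nonadjacent in both graphs, or that both lie outside $X$.
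Then $|N_G(u)\cap N_H(v)\cap X|$ is odd if and only if $uv$ is an edge of exactly one of $G$ and $H$.
\end{lemma}

\begin{proof}
Let $y^v$ be the fundamental vector of $v$ for $C$, and expand $\ip{x^u}{y^v}=0$.
A vertex $w\ne u,v$ contributes $1$ exactly when $w\in N_G(u)\cap N_H(v)\cap X$.
Under either assumption, $u$ contributes $1$ exactly when $uv\in E(H)$, and $v$ contributes $1$ exactly when $uv\in E(G)$.
\end{proof}

\paragraph{Pivots.}

Call an Eulerian vector \emph{binary} if all its entries lie in $\{(0,1),(1,0)\}$.

\begin{lemma}
\label{lem:pivot}
The pivot on an edge $uv$ exchanges $B_u$ with $F_u$ and $B_v$ with $F_v$, and changes no other entry of $B$ or $F$.
The vectors reachable from $B^0$ by pivots are exactly the binary Eulerian vectors $C$.
For such a vector and $X=X(B^0,C)$, the least number of pivots is $|X|/2$, and every component of $G[X]$ has even size.
\end{lemma}

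\begin{proof}
Under the flips at $u,v,u$, the tuple $(B_u,F_u;B_v,F_v)$ evolves as
\[
(a,b;c,d)\to(a+b,b;c,c+d)\to(a+b,a;d,c+d)\to(b,a;d,c).
\]
Let $w$ be another vertex, and let $\varepsilon,\delta\in\F$ indicate its adjacency to $u$ and $v$.
The three flips add $\varepsilon B_w$, $(\varepsilon+\delta)B_w$ and $\delta B_w$ to $F_w$, and these terms cancel.

Thus $\{B_w,F_w\}=\{(0,1),(1,0)\}$ holds for all $w$ along every pivot sequence from $B^0$.
Only binary vectors are reached, and reaching $C$ takes at least $|X|/2$ pivots.
Conversely, if $C$ is binary, all vertices at which the current vector differs from $C$ are white.
As long as there are any, Lemma~\ref{lem:isolated} gives an edge between two of them, and the pivot on it corrects both.
These pivots consist of local complementations at vertices of $X$, which preserve the components of the subgraph induced by $X$.
So they partition every component of $G[X]$ into pairs.
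\end{proof}

\section{Flip distance between Eulerian vectors}
\label{sec:formula}

In this section we prove Theorem~\ref{thm:formula}.
We first treat the case without hurdles, using the score argument of Bergeron~\cite{Ber05}.

\begin{lemma}
\label{lem:safe}
If $X\ne\emptyset$ and there is no hurdle, then some black vertex can be flipped without creating a hurdle.
\end{lemma}

\begin{proof}
The \emph{score} of a black vertex $u$ is the number of white vertices in $N[u]\cap X$ minus the number of black ones.
Flip a black vertex $u$ of maximum score, and suppose that a hurdle $Z$ appears.
It contains a neighbor $v$ of $u$, since otherwise it was a hurdle before.
This vertex was black before the flip, and afterwards all its neighbors in $X\setminus\{u\}$ are white.

We compare the neighborhoods of $u$ and $v$ before the flip.
A white neighbor $w$ of $u$ becomes black, so it is not adjacent to $v$ afterwards, and hence it was adjacent to $v$ before.
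A black neighbor $w\ne u$ of $v$ was adjacent to $u$, since otherwise it would remain a black neighbor of $v$.
So the score of $v$ is at least that of $u$, and maximality forces $N[u]\cap X=N[v]\cap X$.
But then $Z=\{v\}$, contradicting Lemma~\ref{lem:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For the lower bound, consider a flip sequence from $B$ to $C$, and let $S$ be the set of flipped vertices outside $X$.
Each vertex of $X$ is flipped at least once, and each vertex of $S$ at least twice.
Let $Z$ be a hurdle with no neighbor in $S$.
It has no neighbor in $(X\cup S)\setminus Z$, so its vertices keep their neighborhoods and colors until one of them is flipped.
The first vertex flipped in $Z$ is therefore white and has to be flipped again.
Hence the sequence has length at least $|X|+2|S|+h(S)$.

For the upper bound, take any $S\subseteq V\setminus X$ and put $\Phi=|X|+2|S|+h(S)$.
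If $B\ne C$, we find a flip and a new set $S$ for which $\Phi$ is smaller.
There are three cases.

If $S\ne\emptyset$, flip a vertex $u\in S$ and remove it from $S$.
It enters $X$ as a black vertex.
Consider a vertex in a component of $G_B[X]$ that meets $N(u)$.
A shortest path from it to $N(u)$ within the component survives the flip, because only its last vertex lies in $N(u)$.
So all these components merge with $u$ into one component, which is not a hurdle.
The other components keep their colors and their neighbors.
Thus $|X|$ increases by one, $|S|$ decreases by one, and $h(S)$ does not increase.

If $S=\emptyset$ and there is a hurdle $Z$, flip any $u\in Z$.
The set $X$ and the vertex sets of the components stay the same, and colors change only in $Z$.
By Lemma~\ref{lem:isolated}, $u$ has a neighbor in $Z$, and this neighbor becomes black.
So there is one hurdle less.

If $S=\emptyset$ and there is no hurdle, the flip from Lemma~\ref{lem:safe} decreases $|X|$ and creates no hurdle.
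\end{proof}

Each of these flips can be found in polynomial time.
Starting with $S=\emptyset$ and using Lemma~\ref{lem:isolated} gives:

\begin{corollary}
\label{cor:three-halves}
The flip distance between $B$ and $C$ is at least $|X|$, and a flip sequence of length at most $\frac32|X|$ can be computed in polynomial time.
\end{corollary}

\section{Distances and nearest codewords}
\label{sec:codes}

We begin with the reduction from Problem~\ref{pb:ncp}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Write the system as $\sum_{i=1}^m c_ia_i=t$ with $a_i,t\in\F^r$, and view these vectors as subsets of $[r]=\{1,\dots,r\}$.
After deleting zero columns and redundant equations, all $a_i$ are nonempty and $r\le m$.

The graph $G$ has an independent set $R=[r]\cup\{z,p_1,\dots,p_m\}$, and every vertex of $R$ has two pendant neighbors.
For each $i$ there are three further vertices $w_i^1,w_i^2,w_i^3$, whose neighborhoods in $R$ are
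\[
\{p_i,z\},\qquad \{p_i\}\cup a_i,\qquad \{p_i,z\}\cup a_i,
\]
respectively.
In case (i) this completes the construction, and $G$ is bipartite.
In case (ii) we also add a vertex $w_i^0$ adjacent to $p_i$ and make $\{w_i^0,w_i^1,w_i^2,w_i^3\}$ a clique.
In both cases, $H$ arises from $G$ by joining $z$ to all vertices of $t$.
There are at most $3(2m+1)+4m$ vertices.

We first show that the pairs $zj$ with $j\in a_i$ can be toggled without any other change.
In case (i), complement locally at $w_i^1,w_i^2,w_i^3$.
This toggles the pairs $zj$ once and all other pairs inside $\{p_i,z\}\cup a_i$ twice.

In case (ii), first pivot on $w_i^0w_i^1$.
This toggles $zp_i$, and the neighbors of $z$ in the clique become $w_i^0$ and $w_i^2$.
Then pivot on $w_i^2w_i^3$.
This toggles $zp_i$ again, toggles $zj$ for all $j\in a_i$, and restores $w_i^1$ and $w_i^3$ as the neighbors of $z$ in the clique.
Nothing else changes.

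Doing this for each $i$ in the support of an optimal solution turns $G$ into $H$.
It takes $3\omega$ local complementations in case (i) and $2\omega$ pivots in case (ii).

For the lower bounds, let $C$ be any Eulerian vector with $G_C=H$, and let $X=X(B^0,C)$.
We apply Lemma~\ref{lem:parity} to four kinds of pairs.
\begin{itemize}
\item The two pendant neighbors of a vertex $v\in R$ show that $v\notin X$. Hence $X\cap R=\emptyset$.
\item The pair $p_i,z$ shows that $w_i^1\in X$ if and only if $w_i^3\in X$.
\item A pair $p_i,j$ with $j\in a_i$ shows that $w_i^2\in X$ if and only if $w_i^3\in X$.
\item Let $J=\{i:w_i^3\in X\}$. The pair $z,j$ shows that $|\{i\in J:j\in a_i\}|$ is odd if and only if $j\in t$.
\end{itemize}
Thus $\sum_{i\in J}a_i=t$, and so $|X|\ge3|J|\ge3\omega$.
This proves (i).

In case (ii) we only need to consider binary $C$.
For $i\in J$, the part of the $i$th clique in $X$ is a component of $G[X]$ with at least three vertices.
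By Lemma~\ref{lem:pivot} it has four, and at least $|X|/2\ge2\omega$ pivots are needed.
\end{proof}

For the converse reduction we describe all Eulerian vectors with a given fundamental graph.
Let $\cA$ be the set of tuples $Q=(Q_v)_{v\in V}$ of linear maps $K\to K$ that satisfy $QL\subseteq L$ when acting coordinatewise.
This is an algebra, whose linear equations are those used by Bouchet~\cite{Bou91}.
A basis of $\cA$ can be computed in polynomial time.
Call $Q\in\cA$ a \emph{unit} if every $Q_v$ is invertible.

\begin{lemma}
\label{lem:orbit}
The Eulerian vectors with fundamental graph $G_C$ are exactly the vectors $QC$, where $Q$ is a unit.
Moreover, $Q$ maps the fundamental vectors for $C$ to those for $QC$.
\end{lemma}

\begin{proof}
Every invertible linear map of $K$ preserves the form, and a unit satisfies $QL=L$.
So $QC$ is Eulerian, and its fundamental vectors are the images of those for $C$.
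They have the same supports, and thus $G_{QC}=G_C$.

Conversely, let $G_{C'}=G_C$, and let $F_v$ and $F'_v$ be the entries at $v$ of the respective fundamental vectors of $v$.
Define $Q_v$ by $C_v\mapsto C'_v$ and $F_v\mapsto F'_v$.
Then $Q$ maps the fundamental vectors for $C$ to those for $C'$.
Both families are bases of $L$, so $Q$ is a unit.
\end{proof}

\begin{lemma}
\label{lem:cosets}
Let $G$ be connected, fix a vertex $v_0$, and let $\cN=\{P\in\cA:P_{v_0}=0\}$.
Then the units form a union of at most six cosets of $\cN$.
For every vertex $v$, the space $\{P_v:P\in\cN\}$ has at most one nonzero element.
\end{lemma}

\begin{proof}
Suppose that $s\in\cA$ has scalar entries $s_v\in\F$.
For every edge $uv$ of $G$, the fundamental vectors for $B^0$ give $0=\ip{sx^u}{x^v}=s_u+s_v$.
So $s$ is constant.

For a linear map $M$ of $K$, put $M^*=M+\tr(M)I$.
Then $\ip{Mp}{q}=\ip{p}{M^*q}$ and $MM^*=\det(M)I$.
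Since $L=L^\perp$, the first identity shows that $Q\in\cA$ implies $Q^*\in\cA$.
Hence $Q+Q^*$ and $QQ^*$ are elements of $\cA$ with scalar entries.
It follows that $\tr Q_v$ and $\det Q_v$ do not depend on $v$.

In particular, $Q\in\cA$ is a unit if and only if $Q_{v_0}$ is one of the six invertible maps of $K$.
This is the first claim.
If $P\in\cN$, then every $P_v$ has trace and determinant zero.
The nonzero maps with this property are the three maps $q\mapsto\ip qp\,p$ with $p\ne0$.
The sum of those belonging to $p\ne p'$ exchanges $p$ and $p'$, so it is invertible.
Therefore at most one of them occurs at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Local complementations preserve the vertex sets of the components and act on each component separately.
We may thus assume that $G$ is connected.
Theorem~\ref{thm:bouchet} either shows that both distances are infinite or yields an Eulerian vector $C$ with $G_C=H$.
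Compute $\cN$ and the cosets of Lemma~\ref{lem:cosets} by linear algebra.

Encode $P\in\cN$ by the vector $c\in\F^V$ with $c_v=1$ exactly when $P_v\ne0$.
By Lemma~\ref{lem:cosets}, this identifies $\cN$ with a linear subspace of $\F^V$.
Fix a coset $Q+\cN$ of units and put $C(c)=(Q+P)C$.
The entry of $C(c)$ at $v$ depends only on $c_v$.
Hence the indicator of $v\in X(B^0,C(c))$ is one of $0$, $1$, $c_v$ and $1-c_v$.
We obtain
\begin{equation}
\label{eq:cost}
|X(B^0,C(c))|=\kappa+|\{v\in U:c_v\ne b_v\}|
\end{equation}
for an integer $\kappa\ge0$, a set $U\subseteq V$ and a vector $b\in\F^U$, all easy to compute.

The vectors $c|_U+b$ form an affine subspace of $\F^U$.
Minimizing the last term of~\eqref{eq:cost} is therefore an instance of Problem~\ref{pb:ncp} with at most $n$ variables.
Run the assumed algorithm for each coset, lift its answer to a vector $c$, and keep the best result.
By Lemma~\ref{lem:orbit}, this gives an Eulerian vector with fundamental graph $H$ for which $|X|$ is at most $\rho(n)$ times the minimum.
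Corollary~\ref{cor:three-halves} turns it into a $\frac32\rho(n)$-approximate sequence of local complementations.

For pivots we must also require that $C(c)$ is binary.
At each vertex $v$, this requirement leaves $c_v$ free, prescribes it, or cannot be met.
So the admissible vectors $c$ form an affine subspace, which may be empty.
If it is empty for every coset, the pivot distance is infinite.
Otherwise the same procedure approximates the minimum of $|X|$ over binary vectors within $\rho(n)$, and the proof of Lemma~\ref{lem:pivot} produces a sequence of $|X|/2$ pivots.
\end{proof}

\section{Distances with a unique target}
\label{sec:hurdles}

In this section we prove Theorems~\ref{thm:planar} and~\ref{thm:kotzig}.
Both proofs create hurdles in the same way.

\begin{lemma}
\label{lem:paths}
Let $X\subseteq V$ be such that every component of $G[X]$ is a path with an even number of vertices.
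Then one can compute a sequence of pivots leading from $B^0$ to a vector $C$ with $X(B^0,C)=X$, for which all these paths are hurdles.
\end{lemma}

\begin{proof}
Pivot on an end edge $uv$ of one of the paths.
At most one vertex of $X\setminus\{u,v\}$ is adjacent to $u$ or $v$, so the subgraph induced by $X\setminus\{u,v\}$ is unchanged.
Continue with this smaller set.
By Lemma~\ref{lem:pivot}, the final vector equals $(1,0)$ on $X$ and $(0,1)$ elsewhere.
So all vertices of $X$ are white with respect to $B^0$.
\end{proof}

For Theorem~\ref{thm:planar} we reduce from planar exact cover.

\begin{theorem}[Dyer and Frieze~\cite{DF86}]
Given $3q$ elements and a family of triples, deciding whether $q$ of the triples cover all elements is NP-complete.
This holds even if the incidence graph is planar and every element lies in two or three triples.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
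In the incidence graph, replace each element by a path on six vertices.
Attach two of its triples to the ends of the path, and the third triple, if there is one, to the third vertex.
The resulting graph $G$ is planar and subcubic.
It has minimum degree at least two and no cycle of length three or four.
Let $X$ consist of the $18q$ path vertices, take $C$ from Lemma~\ref{lem:paths}, and put $H=G_C$.

Every vertex of $G$ is the unique common neighbor of two nonadjacent vertices.
By Lemma~\ref{lem:parity}, $B^0$ is thus the only Eulerian vector with fundamental graph $G$.
By Lemma~\ref{lem:orbit}, every unit then fixes $B^0$ and its fundamental vectors.
It fixes $(0,1)$ and $(1,0)$ in every coordinate, so it is the identity.
Applying Lemma~\ref{lem:orbit} again, $C$ is the only Eulerian vector with fundamental graph $H$.

By Theorem~\ref{thm:formula}, the distance between $G$ and $H$ is $18q+\min_S(2|S|+h(S))$.
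Here $S$ ranges over sets of triples, and $h(S)$ counts the elements that $S$ leaves uncovered.
Since $3|S|+h(S)\ge3q$, we have $2|S|+h(S)\ge2q+h(S)/3$.
Hence the distance is at most $20q$ if and only if $q$ triples cover all elements.
\end{proof}

We turn to Euler tours.
A tour lists the vertices in a cyclic word in which each letter occurs twice.
Conversely, every such word defines a connected $4$-regular multigraph with an Euler tour, by joining consecutive letters.
The \emph{interlace graph} of the tour joins $u$ and $v$ if they occur in the cyclic order $u,v,u,v$.

\begin{theorem}[Bouchet~\cite{Bou87,Bou88}]
\label{thm:graphic}
Let $T$ be an Euler tour of a $4$-regular multigraph, with interlace graph $G$.
The transitions at each vertex can be labeled with the nonzero elements of $K$ so that $T$ corresponds to $B^0$ and the Euler tours correspond exactly to the Eulerian vectors of the isotropic system of $G$.
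\end{theorem}

A Kotzig transformation at $v$ changes the transition at $v$ and no other, so it corresponds to the flip at $v$.
We reduce from the following problem, known as tree augmentation.

\begin{theorem}[Cheriyan, Jord\'an, and Ravi~\cite{CJR99}]
Given a tree and a set of vertex pairs, called links, it is NP-hard to compute the least number of links whose paths in the tree cover all its edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:kotzig}]
The problem is in NP by Theorem~\ref{thm:graphic} and Corollary~\ref{cor:three-halves}.
Consider a tree with edge set $E$ and a set of links that covers $E$.
Let $\tau$ be the least number of links needed.

Embed the tree in the plane and walk around it, so that each edge is traversed twice.
We write down a cyclic word along the way.
At the first traversal of an edge $e$ write $a_eb_ec_ed_e$, and at the second write $c_ed_ea_eb_e$.
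For each link $\ell=uv$, write the letter $\ell$ at one visit of $u$ and at one visit of $v$.
Let $T$ be the tour defined by this word, and let $G$ be its interlace graph.

Among the letters of $e$, only $a_e,b_e$ and $c_e,d_e$ are interlaced.
Letters of different edges are not interlaced.
Between the two traversals of $e$ the walk stays on one side of $e$, and for the rest of the time it stays on the other side.
Hence a link is adjacent to all four letters of $e$ if it covers $e$, and to none of them otherwise.

Let $X$ consist of the $4|E|$ letters of the edges.
Since $G[X]$ is a matching, Lemma~\ref{lem:paths} gives a sequence of flips, and thereby a second tour $T'$, such that every edge of the tree contributes two hurdles.
By Theorem~\ref{thm:formula}, the distance between $T$ and $T'$ is
\[
4|E|+2\min_S\bigl(|S|+|\{e\in E: e\text{ is not covered by }S\}|\bigr),
\]
where $S$ ranges over sets of links.
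Adding a link that covers an uncovered edge does not increase the expression in parentheses.
So the minimum equals $\tau$, and the distance is $4|E|+2\tau$.
\end{proof}

\section{Open problems}

By Theorems~\ref{thm:hard} and~\ref{thm:approx}, the remaining gap in the approximability of the two graph distances is that of the nearest codeword problem.
For a prescribed pair of Eulerian vectors, Corollary~\ref{cor:three-halves} gives the ratio $3/2$.

\begin{question}
What is the best polynomial-time approximation ratio for the flip distance between Eulerian vectors, and between Euler tours?
\end{question}

Different tours can have the same interlace graph, so Theorem~\ref{thm:kotzig} does not by itself give hardness for circle graphs.

\begin{question}
What is the complexity of Problems~\ref{pb:lc} and~\ref{pb:pivot} for circle graphs?
\end{question}

\end{document}
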